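# Regular black holes with prescribed horizons in General Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which horizon structures a regular black hole of General Relativity coupled to nonlinear electrodynamics can have under the dominant energy condition. Given any $2k$ radii, repetitions allowed, exactly one rational Lagrangian of degree $k$ with a Maxwell limit has a regular magnetic solution with horizons at those radii. No lower degree suffices. The Lagrangian is a positive sum of $k$ terms $F/(1+\beta F)$, the metric is elementary and analytic at the center, and the dominant energy condition holds everywhere. An explicit inequality on the radii guarantees a linearly stable exterior. We then give necessary and sufficient conditions for prescribing the surface gravities, the mass and the charge together with the radii. We also construct a single smooth Lagrangian whose regular solutions have every even number of horizons, which no analytic Lagrangian can do. Finally, we show that $n$ simple horizons force at least $n-1$ cusps in an electric Lagrangian, and at least $n/2$ shells of angular instability in a magnetic solution.

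## I. Introduction

The Schwarzschild black hole has one horizon, the Reissner–Nordström black hole has two, and both hide a curvature singularity. Bardeen replaced the singularity by a de Sitter core [1], and Ayón-Beato and García identified the source of his metric as a monopole of nonlinear electrodynamics (NED) [2]. Bronnikov showed that regular magnetic solutions are compatible with a Maxwell weak-field limit, whereas regular electric solutions need a Lagrangian with several branches joined at cusps [3]. A regular black hole must violate the strong energy condition [4], but it may keep the dominant energy condition (DEC).

The number of horizons is also sensitive to the matter. The strong energy condition allows at most one nondegenerate inner horizon [5], and causal NED allows at most two horizons and no regular center [6]. Without these hypotheses there are many multihorizon solutions [7,8]. Ansoldi and Sindoni built regular geometries with arbitrarily many horizons under the weak energy condition [9], and the number of horizons is unbounded in quasi-topological gravities [10]. Singular black holes with four horizons obeying the DEC appear in Ref. [11].

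Two works are closest to ours. Rodrigues, Silva and Siqueira multiplied known regular metric functions [12]. Their method gives any number of horizons, and they checked the DEC graphically for two electric examples, with four and six horizons. The corresponding Lagrangians have three and five cusps, and their magnetic example violates the DEC. More recently, Ezzaki, Lekbich, Benami and El Boukili used a positive combination of two Fan–Wang Lagrangians [13]. They obtained regular magnetic solutions obeying the DEC with up to four horizons, and classified their degeneracies. These include a triple inner horizon, of the kind proposed against mass inflation [14], with a stable exterior. Their Lagrangian is not analytic at zero field, and their metric is only $C^2$ at the center.

We ask which horizon configurations are possible at all under the DEC, and which theories produce them. Theorem 1 shows that every configuration of even total multiplicity occurs, and identifies the unique rational theory of least degree for it. Theorem 2 characterizes the attainable surface gravities, masses and charges. Theorem 3 obtains all even horizon numbers in one theory. Positive combinations of Lagrangians were used in Ref. [13]. Our main tools are classical: Newman's rational approximation to $|x|$ [15] and Foster's partial fraction expansion [16].

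In Sec. II we collect the field equations and the energy and stability conditions. In Sec. III we construct and classify the multihorizon solutions. Section IV contains the conclusions. We use $c=G=1$ and signature $(-,+,+,+)$.

## II. Regular black holes in General Relativity

We take the action

$$S=\frac1{16\pi}\int d^4x\sqrt{-g}\,[R-4L(F)],\qquad F=\tfrac14F_{\mu\nu}F^{\mu\nu},\tag{1}$$

and the line element

$$ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-\frac{2M(r)}r.\tag{2}$$

The monopole $F_{\theta\phi}=q\sin\theta$, with $q\neq0$, solves the electromagnetic equations for any $L$. The Einstein equations reduce to [3]

$$M'=r^2L(F),\qquad F=\frac{q^2}{2r^4}.\tag{3}$$

Throughout, $L$ is smooth for $F>0$, has the Maxwell limit $L/F\to1$ as $F\to0$, and has a finite limit as $F\to\infty$. The *regular solution* of charge $q$ is the one with $M(0)=0$. Its mass $m=M(\infty)$ is finite, and $f\to1$ at both ends.

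It is convenient to define

$$u=2M'=1-(rf)',\qquad \Lambda=\frac u{r^2}=2L,\qquad Q=r^2u,\tag{4}$$

so that $Q(\infty)=q^2$. The density and pressures obey

$$8\pi\rho=-8\pi p_r=\Lambda,\qquad 8\pi(\rho+p_t)=-\frac{r\Lambda'}2,\qquad 8\pi(\rho-p_t)=\frac{Q'}{2r^3}.\tag{5}$$

The DEC is therefore a pair of monotonicity conditions, as is well known [17]. We use its strict form, $|p_t|<\rho$ for all $r>0$:

$$\Lambda'<0<Q'\quad\Longleftrightarrow\quad|ru'|<2u\quad\Longleftrightarrow\quad0<FL_F<L.\tag{6}$$

This implies the weak and null conditions. It also makes the Kretschmann scalar of a regular solution bounded, since the curvature components are linear combinations of $M/r^3$, $\rho$ and $p_t$.

A horizon is a positive zero $R$ of $f$, and its multiplicity is the order of the zero. With the signed surface gravity $\kappa=f'(R)/2$, Eq. (4) gives

$$\int_0^Ru\,dr=R,\qquad u(R)=1-2R\kappa.\tag{7}$$

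The squared angular speed of the extraordinary photon is

$$c_\perp^2=1+\frac{2FL_{FF}}{L_F}.\tag{8}$$

We use the following result of Moreno and Sarbach [18] (see also Ref. [19]). The exterior of a magnetic black hole is linearly stable against coupled gravitational and electromagnetic perturbations if $L>0$, $L_F>0$ and $0<fc_\perp^2<3$ there. Our exteriors have $0<f<1$. Given (6), it is thus enough to show that

$$0<c_\perp^2<1\tag{9}$$

outside a simple event horizon. Condition (9) also makes this mode subluminal.

### A. Rational electrodynamics

The building block is Kruglov's Lagrangian $L=F/(1+\beta F)$, $\beta>0$, whose regular magnetic solution was studied by Ma [20]. With $\ell^4=\beta q^2/2$, it gives

$$u=\frac{q^2r^2}{r^4+\ell^4},\qquad f=1-\frac{q^2}{\ell r}\,\varphi(r/\ell),\tag{10}$$

where

$$\varphi(x)=\int_0^x\frac{t^2dt}{1+t^4}=\frac1{4\sqrt2}\left[\ln\frac{x^2-\sqrt2x+1}{x^2+\sqrt2x+1}+2\arctan(\sqrt2x+1)+2\arctan(\sqrt2x-1)\right].$$

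Note that $\varphi(\infty)=\pi/(2\sqrt2)$. This Lagrangian satisfies (6), and

$$L_{FF}<0,\qquad L_F+2FL_{FF}=\frac{1-3\beta F}{(1+\beta F)^3},\qquad \beta F=\frac{\ell^4}{r^4}.\tag{11}$$

More generally, we call $L$ *rational of degree $d$* if it is a real rational function of degree $d$ with the Maxwell limit and no pole on $0\le F\le\infty$. In that case

$$\Lambda=\frac{A(r^4)}{B(r^4)},\qquad\deg A=d-1,\quad\deg B=d,\tag{12}$$

where the polynomial $B$ has no zero on $[0,\infty)$. The function $f$ is then even and analytic at $r=0$, so the metric is analytic at the center in Cartesian coordinates. At infinity, $f=1-2m/r+q^2/r^2+O(r^{-6})$.

## III. Multihorizon solutions

### A. Black holes with multihorizons

Let $R_1<\dots<R_N$ be the distinct horizons, with multiplicities $n_i$. Since $f\to1$ at both ends, $n=\sum_in_i$ is even. We write $r_1\le\dots\le r_n$ for the same radii repeated according to multiplicity. We also set $R_0=0$, $\sigma_0=1$ and

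$$\sigma_i=(-1)^{n_1+\dots+n_i},$$

which is the sign of $f$ just outside $R_i$.

**Lemma.** *A regular solution of a rational Lagrangian of degree $d$ has at most $2d$ horizons, counted with multiplicity. If two such solutions, of degrees at most $k$, share $2k$ horizons counted with multiplicity, they have the same $L$ and $|q|$.*

**Proof.** The function $rf$ vanishes at $r=0$. By Rolle's theorem, $(rf)'=1-u$ has at least as many positive zeros as $f$. By (12), its numerator $B(r^4)-r^2A(r^4)$ has degree $2d$ in $r^2$. This proves the bound.

For two solutions $f$ and $\tilde f$, the same argument applied to $r(f-\tilde f)$ gives at least $2k$ positive zeros of $\Lambda-\tilde\Lambda$. Its numerator $A\tilde B-\tilde AB$ has degree at most $2k-1$ in $r^4$, so it vanishes identically. Finally, $\Lambda$ determines $q^2=\lim_{r\to\infty}r^4\Lambda$, and hence $L$. ∎

### B. Regular black holes with prescribed horizons

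The profile $u\equiv1$ lies strictly inside the range allowed by (6), and it is compatible with $f\equiv0$. We therefore look for a rational $u$ that oscillates around 1. The construction is analogous to Gaussian quadrature.

**Theorem 1.** *Let $n=2k\ge2$ and $0<r_1\le\dots\le r_n$. There is exactly one pair $(L,|q|)$, with $L$ rational of degree at most $k$, whose regular solution has these horizons. The solution has no other horizon, and the degree is exactly $k$. The Lagrangian has the form*

$$L(F)=\sum_{j=1}^k\frac{w_jF}{1+\beta_jF},\qquad w_j,\beta_j>0,\qquad\sum_jw_j=1,\tag{13}$$

*and the strict DEC holds for all $r>0$.*

**Proof.** By the Lemma, it is enough to find one solution of the form (13) with the given horizons.

*Step 1: a family of profiles.* Put $s=r^2$. For positive nodes $s_1,\dots,s_n$, define Newman's function

$$u=\frac{1-W}{1+W},\qquad W(s)=\prod_{l=1}^n\frac{s_l-s}{s_l+s}.\tag{14}$$

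For $s>0$ we have $|W|<1$. Hence $1-u=2W/(1+W)$ has the same sign and the same zeros as $W$.

As a function of $s$, $u$ is rational of degree $n$. It vanishes at infinity because $n$ is even. On the imaginary axis,

$$u(ib)=i\tan\vartheta(b),\qquad\vartheta(b)=\sum_l\arctan\frac b{s_l}.$$

The angle $\vartheta$ increases from $0$ to $k\pi$ on $b>0$. So there are $k$ numbers $b_1<\dots<b_k$ with

$$\vartheta(b_j)=(j-\tfrac12)\pi.\tag{15}$$

The points $\pm ib_j$ are simple poles with residue $1/\vartheta'(b_j)>0$, and they account for all $n$ poles. Therefore

$$u=\sum_{j=1}^k\frac{a_jr^2}{r^4+b_j^2},\qquad a_j=\frac2{\vartheta'(b_j)}>0.\tag{16}$$

By (10), this is the profile of the Lagrangian (13) with

$$q^2=\sum_ja_j,\qquad w_j=\frac{a_j}{q^2},\qquad\beta_j=\frac{2b_j^2}{q^2}.\tag{17}$$

The condition $0<FL_F<L$ holds for each term of (13), and so for the sum.

*Step 2: choice of the nodes.* For each $i$, place $n_i-1$ nodes at $R_i^2$ and one free node at $t_i$. Let the free nodes range over the box

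$$\delta\le t_1\le R_1^2,\qquad R_{i-1}^2\le t_i\le R_i^2\quad(i\ge2),$$

where $\delta>0$ is fixed below. On this box define the continuous functions

$$G_i(t_1,\dots,t_N)=\int_{R_{i-1}}^{R_i}(1-u)\,dr.$$

For $R_{i-1}<r<R_i$, exactly $n_1+\dots+n_{i-1}$ nodes other than $t_i$ lie below $s$. Thus $1-u$ has the sign of $\sigma_{i-1}(t_i-s)$. It follows that $\sigma_{i-1}G_i>0$ on the face $t_i=R_i^2$. For $i\ge2$, it also follows that $\sigma_{i-1}G_i<0$ on the face $t_i=R_{i-1}^2$.

It remains to treat the face $t_1=\delta$. Take $\delta\le R_1^2/32$. On $0<r<\sqrt\delta$ we have $1-u<1$. On $\sqrt\delta<r<R_1$ we have $1-u\le2W<0$. For $R_1/4\le r\le R_1/2$, the factor of $W$ belonging to $t_1$ is at most $-1/3$, and every other factor is at least $3/5$. Hence

$$G_1\le\sqrt\delta-\frac{R_1}6\left(\frac35\right)^{n-1},$$

which is negative for small $\delta$, whatever the other free nodes are.

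Each $G_i$ now has opposite signs on the two faces where $t_i$ is constant. The Poincaré–Miranda theorem [21] states that continuous functions with this property have a common zero in the box. The zero is interior, because the signs on the faces are strict.

At this point of the box, $rf=\int_0^r(1-u)\,dr$ vanishes at every $R_i$. Its derivative vanishes there to order exactly $n_i-1$. So $R_i$ is a horizon of multiplicity $n_i$. ∎

In particular, the DEC need not be imposed. A rational theory of degree $k$ obeys it automatically if one of its regular solutions has the maximal number $2k$ of horizons.

With $\ell_j=\sqrt{b_j}$, the solution is

$$f=1-\frac1r\sum_{j=1}^k\frac{a_j}{\ell_j}\varphi(r/\ell_j),\qquad m=\frac\pi{4\sqrt2}\sum_{j=1}^k\frac{a_j}{\ell_j}.\tag{18}$$

Expanding (14) at the two ends also gives $q^2=\sum_ls_l$ and $8\pi\rho(0)=\sum_ls_l^{-1}$.

**Corollary.** *The exterior of the solution of Theorem 1 is linearly stable, and obeys (9), if*

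$$r_1^2+\dots+r_{n-1}^2\le\tfrac3{10}\,r_n^2.\tag{19}$$

**Proof.** By (11), condition (9) holds wherever $r^4>3b_k^2$. Equation (15) for $j=k$ reads $\sum_l\arctan(s_l/b_k)=\pi/2$. The nodes of Step 2 can be labeled so that $s_l\le r_l^2$. For $b=r_n^2/\sqrt3$, we then have

$$\sum_l\arctan\frac{s_l}b\le\frac\pi3+\frac{3\sqrt3}{10}<\frac\pi2.$$

The left side decreases with $b$, so $r_n^4>3b_k^2$. ∎

Thus any pattern of inner horizons of odd total multiplicity can be placed behind a simple event horizon with a stable exterior. This includes patterns in which every inner surface gravity vanishes.

#### 1. Example with four horizons

Let $e_1,\dots,e_4$ be the elementary symmetric polynomials of the four nodes. Then $q^2=e_1$ and

$$u=\frac{e_1s^3+e_3s}{s^4+e_2s^2+e_4},\qquad L=\frac{F\,(e_1^2+2e_3F)}{e_1^2+2e_1e_2F+4e_4F^2}.\tag{20}$$

This family realizes every configuration of four horizons. The nodes $(t_1,R_1^2,R_1^2,t_2)$ give a triple inner horizon and a simple event horizon, for any ratio $R_2/R_1>1$. By (19), the exterior is stable if $R_2\ge\sqrt{10}\,R_1$. Unlike the solution of Ref. [13], this one has an analytic center and a Lagrangian analytic at $F=0$.

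#### 2. Example with any even number of horizons

If the radii are not prescribed, no equation has to be solved. Take $\ell_j=16^j\ell$ and $a_j=4\ell_j^2$ in (17) and (18):

$$f=1-\frac4r\sum_{j=1}^k\ell_j\,\varphi(r/\ell_j).\tag{21}$$

Since $\varphi(2)>\pi/(2\sqrt2)-1/2>1/2$, the $j$th term alone gives $f(2\ell_j)<0$. On the other hand, the bound $\varphi(x)\le\min\{x^3/3,\ \pi/(2\sqrt2)\}$ gives

$$1-f(8\ell_j)<\frac\pi{4\sqrt2}\cdot\frac{16}{15}+\frac13\cdot\frac{256}{255}<1.$$

So $f$ changes sign $2k$ times, and by the Lemma it has exactly $2k$ simple horizons. The event horizon lies beyond $2\ell_k$, where $r^4>3b_k^2$, so the exterior is stable. All the inequalities are strict. These properties therefore persist for an open interval of charges at fixed couplings.

### C. Surface gravities, mass and charge

The DEC leaves the radii free, but it restricts the other parameters. Given $R_i$, $n_i$ and proposed surface gravities $\kappa_i$, define

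$$u_i=1-2R_i\kappa_i,\quad\Lambda_i=\frac{u_i}{R_i^2},\quad Q_i=R_i^2u_i,\quad\mu_i=\frac{R_i(1+u_i)}2,\quad\nu_i=\frac{R_i(3-u_i)}6.$$

Here $\mu_i$ and $\nu_i$ are the masses of the Reissner–Nordström and Schwarzschild–de Sitter metrics that have a horizon at $R_i$ with surface gravity $\kappa_i$.

**Theorem 2.** *Fix radii $R_i$ and multiplicities $n_i$ of even sum. A regular solution obeying the strict DEC, with exactly these horizons, surface gravities $\kappa_i$, mass $m$ and charge $q$, exists if and only if the following conditions hold.*

*(a) We have $\kappa_i=0$ when $n_i>1$, and $\sigma_i\kappa_i>0$ when $n_i=1$. Moreover, $0<u_i<3$, $\Lambda_1>\dots>\Lambda_N$ and $Q_1<\dots<Q_N$.*

*(b) Whenever $|i-j|=1$,*

$$\mu_j-\nu_i<\tfrac23\Lambda_i^{1/4}Q_j^{3/4}.\tag{22}$$

*(c) We have $Q_N<q^2$ and*

$$\mu_N<m<\nu_N+\tfrac23\Lambda_N^{1/4}|q|^{3/2}.\tag{23}$$

*If $|q|\ge R_N$, then also $m<|q|$.*

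*The Lagrangian can always be chosen rational. If $n_N=1$, any $\kappa_i$ obeying (a) and (b) can be realized, for suitable $m$ and $q$, with a linearly stable exterior.*

The lower bound in (23) is of the same type as Hayward's inequalities [22].

**Proof of necessity.** The signs and the monotonicity in (a) follow from the definitions and (6). Since $\Lambda>\Lambda_i$ on $(0,R_i)$, Eq. (7) gives $R_i>u_iR_i/3$, that is, $u_i<3$.

Let $a<b$ be consecutive horizons, and label their data by $a$ and $b$. Between them, (6) gives $V<u<U$, where

$$V=\max\{Q_a/r^2,\ \Lambda_br^2\},\qquad U=\min\{\Lambda_ar^2,\ Q_b/r^2\}.$$

The two branches of $U$ meet at $r^4=Q_b/\Lambda_a$, and those of $V$ at $r^4=Q_a/\Lambda_b$. Both points lie in $(a,b)$. Integration gives

$$\begin{aligned}\int_a^bU\,dr-(b-a)&=\tfrac43\Lambda_a^{1/4}Q_b^{3/4}-2(\mu_b-\nu_a),\\(b-a)-\int_a^bV\,dr&=\tfrac43\Lambda_b^{1/4}Q_a^{3/4}-2(\mu_a-\nu_b).\end{aligned}\tag{24}$$

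Both are positive, because $\int_a^bu\,dr=b-a$. This is (b).

Outside $R_N$ we have $Q_N<Q<q^2$ and

$$Q_N/r^2<u<\min\{\Lambda_Nr^2,\ q^2/r^2\}.$$

Inserting this in $2m=R_N+\int_{R_N}^\infty u\,dr$ gives (23). Finally, for $r\ge R_N$,

$$2m=r(1-f)+\int_r^\infty u\,dr<r+\frac{q^2}r.$$

If $|q|\ge R_N$, we may take $r=|q|$ and obtain $m<|q|$.

**Proof of sufficiency.** We first build a piecewise profile, then make the inequalities strict, and finally make the Lagrangian rational.

*Step 1: a piecewise profile.* We construct a continuous $\bar u$ with the given data. It will obey the non-strict form of (6), and $\sigma_i\bar f\ge0$ on the interval just outside $R_i$.

On a small closed interval around each degenerate horizon, set $\bar u=1$. Treat the ends of this interval as horizons with $u=1$. The inequalities (a)–(c) are open, so they survive this displacement. On each remaining interval $[a,b]$ between horizons, put

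$$\bar u=\begin{cases}\operatorname{med}\{\Lambda_br^2,\ \gamma/r^2,\ \Lambda_ar^2\},\quad Q_a\le\gamma\le Q_b,&\text{if }\sigma=-1,\\[2pt]\operatorname{med}\{Q_a/r^2,\ \gamma r^2,\ Q_b/r^2\},\quad\Lambda_b\le\gamma\le\Lambda_a,&\text{if }\sigma=+1.\end{cases}\tag{25}$$

Here med denotes the middle value, and $\sigma$ is the required sign of $f$ on the interval.

Both families have the end values $u_a$ and $u_b$, and both pass continuously from $V$ to $U$ as $\gamma$ increases. By (22) and (24), some $\gamma$ gives $\int_a^b\bar u\,dr=b-a$.

If $\sigma=-1$, then $u_a\ge1\ge u_b$, so $\Lambda_br^2\le1\le\Lambda_ar^2$ on the interval. Hence $\bar u-1$ is first nonnegative and then nonpositive, and $\bar f\le0$. If $\sigma=+1$, then $Q_a/r^2\le1\le Q_b/r^2$. The order of the signs is reversed, and $\bar f\ge0$.

In the core, use the second line of (25) with $a=Q_a=0$ and $\gamma\ge\Lambda_b$. The integral of $\bar u$ ranges from $u_bb/3<b$ to infinity, so it takes the value $b$. The sign argument is unchanged.

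In the exterior, use the second line with $b=\infty$, $Q_b=q^2$ and $0<\gamma\le\Lambda_a$. The mass covers the whole range (23). If $\bar u\le1$ throughout the exterior, then $\bar f\ge0$. Otherwise $|q|>a$ and $\gamma q^2>1$. In that case $r\bar f$ increases, then decreases until $r=|q|$, and then increases again. For $r\ge|q|$ the metric is Reissner–Nordström, so this minimum equals $2(|q|-m)$. It is positive by (c).

*Step 2: strict inequalities.* The data $\xi=(u_1,\dots,u_N,m,q^2)$ depend linearly on the profile $u$. Let $\hat f$ be the solution of Theorem 1 with the same horizons, and let $\hat\xi$ be its data. For small $\epsilon>0$, the data $(\xi-\epsilon\hat\xi)/(1-\epsilon)$ still obey (a)–(c). Apply Step 1 to them and set

$$f_*=(1-\epsilon)\bar f+\epsilon\hat f.$$

Then $f_*$ has the data $\xi$, and its only zeros are the $R_i$. Near a degenerate horizon $f_*=\epsilon\hat f$, so the multiplicities are correct.

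Fix a unit of length and define

$$y=\frac{r^4}{1+r^4},\qquad g(y)=(1+r^4)\Lambda.$$

Then $\Lambda=(1-y)g$ and $Q=yg$, so (6) follows from

$$\frac d{dy}[(1-y)g]<0<\frac d{dy}[yg],\qquad0\le y\le1.\tag{26}$$

By (16), $\hat g=\sum_ja_j/[y+b_j^2(1-y)]$, which obeys (26) on the closed interval. Therefore $g_*$ obeys (26) with a uniform margin. It is continuous and piecewise analytic, with finitely many corners. No corner lies at an endpoint or at a degenerate horizon.

*Step 3: a rational Lagrangian.* On an interval of length $\delta$ to the left of each corner, replace $dg_*/dy$ by a smooth convex interpolation between its left branch and the continuation of its right branch. Integrate the result from $y=1$, starting at $g_*(1)$. This gives a smooth function $g_\delta=g_*+O(\delta)$. Near each degenerate horizon, $g_\delta-g_*$ is constant. Since (26) is linear in $g$ and $dg/dy$, it holds for $g_\delta$ with a margin independent of small $\delta$.

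By the Weierstrass theorem, there is a polynomial within $\delta$ of $g_\delta$ in $C^n[0,1]$. Now consider the quantities

$$m,\qquad q^2,\qquad M(R_i),\qquad u^{(l)}(R_i)\quad\big(0\le l\le\max\{0,n_i-2\}\big).$$

They are finitely many continuous linear functionals of $g\in C^n[0,1]$. Bump functions show that they are independent, and by density they remain independent on polynomials. So there are fixed polynomials dual to them. Adding these with coefficients $O(\delta)$, we obtain a polynomial $g$ on which all the functionals take exactly their values for $g_*$. For small $\delta$, it still obeys (26).

As $\delta\to0$, the resulting $f$ converges to $f_*$ uniformly on $(0,\infty)$, and in $C^{n_i}$ near each $R_i$. Away from the horizons, $f_*$ is bounded away from zero. On a fixed neighborhood of $R_i$, we have $f^{(n_i)}\ne0$, so by Rolle's theorem $R_i$ is the only zero there. Hence $f$ has exactly the required horizons. Its Lagrangian is

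$$L(F)=\frac F{q^2+2F}\;g\!\left(\frac{q^2}{q^2+2F}\right).$$

This is rational, and it has the Maxwell limit because $g(1)=q^2$.

*Step 4: a stable exterior.* Let $n_N=1$, and leave $m$ and $q$ free. In Step 1, take $\bar u=Q_N/r^2$ for $r\ge R_N$. With $z=r^{-4}$, which is proportional to $F$, the function $\bar\Lambda$ is then linear in the exterior, with positive slope. The function $\hat\Lambda$ has $\hat\Lambda_{zz}<0$ for all $z\ge0$. For small $\epsilon$, the combination of Step 2 therefore satisfies

$$\Lambda_{zz}<0<\Lambda_z+2z\Lambda_{zz},\qquad0\le z\le R_N^{-4}.$$

The smoothing in Step 3 does not affect this range, and the later changes are small in $C^2$. So these inequalities survive, and they give (9). ∎

As an application, take a triple inner horizon and a simple event horizon, with $x=R_1/R_2$. Conditions (a) and (b) reduce to

$$0<u_2<1,\qquad3(1+u_2)-2x<4x^{-1/2}u_2^{3/4}.\tag{27}$$

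Indeed, (27) implies $u_2>x^2$, which is $Q_2>Q_1$, and the other inequality in (b) follows from $V\le1$. This is the exact range of the Hawking temperature $(1-u_2)/(4\pi R_2)$ under the strict DEC. As $x\to0$, the infimum of $u_2$ behaves as $(3/4)^{4/3}x^{2/3}$.

### D. One Lagrangian for every number of horizons

So far the theory has depended on the horizons. We now fix $L$ and vary only the charge. Let $h=2M/r$ for the regular solution of charge $q_0$. By (3), the regular solution of charge $\lambda q_0$, with $\lambda>0$, is

$$f_\lambda(r)=1-\lambda\,h(r/\sqrt\lambda).\tag{28}$$

Its horizons correspond to the solutions of $h=1/\lambda$.

**Theorem 3.** *There is a smooth Lagrangian obeying (6) with the following property. For every even $n\ge2$, there is an open interval of charges whose regular solutions have exactly $n$ simple horizons and a linearly stable exterior. No Lagrangian that obeys (6) and is analytic for $F>0$ has this property.*

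**Proof.** Choose a smooth function $\psi$ with the following properties:

- $\psi(x)=x^3$ for $|x|\ge1$, and $\psi<0$ for $x<0$;
- $\psi=e^{-1/x}\sin^2(1/x)$ for $0<x\le1/\pi$;
- $\psi'>0$ for $1/\pi<x\le1$.

On $(0,1/\pi)$ it has a sequence of humps. Each has one critical point, and their heights are $c_j=c_1e^{-(j-1)\pi}<1$. Put $c_0=1$. For $j\ge0$ and $c_{j+1}<c<c_j$, the equation $\psi=c$ has exactly $2j+1$ solutions, all simple.

Take the solution of Theorem 1 with a triple horizon at $R$ and a simple one at $4R$, and call its charge $q_0$. It obeys (19). Near $R$ we can write $h=1+z^3$, where $z$ is an analytic coordinate that increases with $r$. For $|z|\le\delta$, replace $h$ by

$$1+\delta^3\psi(z/\delta).$$

The change is smooth, has compact support, and is $O(\delta)$ in $C^2$. Condition (6) involves only two derivatives of $h$, so it persists for small $\delta$. Define $L$ from the new mass function through (3). It is unchanged at weak and at strong fields.

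Now take $1/\lambda=1+c\,\delta^3$ with $c_{j+1}<c<c_j$. The equation $h=1/\lambda$ has $2j+1$ simple solutions in $|z|\le\delta$. For small $\delta$, uniformly in $c\in(0,1)$, it has exactly one other solution, which is simple and close to $4R$. This gives $2j+2$ horizons. The exterior involves only field values at which $L$ is unchanged. There (9) holds, because the inequality $r_n^4>3b_k^2$ of the Corollary is strict.

If $L$ is analytic, then so is $h$ on $r>0$. The function $rh'=u-h$ behaves as $\frac23\Lambda(0)r^2>0$ near the center and as $-2m/r<0$ at infinity. So $h$ has finitely many critical points. By (28), the number of horizons is then bounded independently of the charge. ∎

### E. Electrically charged solutions and interior modes

The same metrics can be sourced by an electric charge. The field invariant then satisfies [12]

$$-F\propto(2-2f+r^2f'')^2=4(u-su_s)^2,\qquad s=r^2,\tag{29}$$

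and each nonzero extremum of $F(r)$ is a cusp of $L(F)$ [3,12]. For the magnetic source, Eq. (3) gives

$$L_F\,c_\perp^2=\frac{s^3u_{ss}}{2q^2}.\tag{30}$$

De Felice and Tsujikawa showed that $c_\perp^2$ becomes negative near a regular center [23]. Additional horizons force additional regions of this kind.

**Proposition.** *Suppose that a regular solution obeys the strict DEC and has $n\ge2$ horizons, all simple. With an electric source, its Lagrangian has at least $n-1$ cusps. With a magnetic source, $c_\perp^2<0$ in at least $n/2$ separate shells.*

**Proof.** We have $u(0)=0$. By (7), $u(r_i)>1$ for odd $i$ and $u(r_i)<1$ for even $i$. So $u_s$ takes the signs $+,-,\dots,+,-$ at $n$ successive points. Since $u$ stays positive, $u_s$ must exceed its last negative value somewhere farther out. By the mean value theorem, $u_{ss}$ takes the signs $-,+,\dots,-,+$ at $n$ successive points.

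The magnetic statement now follows from (30). For the electric one, $u-su_s$ is positive by (6), and its derivative is $-su_{ss}$. By (29), $F$ has at least $n-1$ nonzero extrema. ∎

The three and five cusps found in Ref. [12] for four and six horizons are therefore the smallest possible numbers.

## IV. Conclusion

For regular magnetic black holes of the action (1), the DEC restricts neither the number of horizons nor their radii. The multiplicities are subject only to having an even sum. Each configuration of $2k$ horizons comes from a unique rational Lagrangian of the least possible degree $k$. This Lagrangian is single valued and has the Maxwell limit, and the metric has an analytic center. The earlier examples obeying the DEC had at most six horizons with an electric source [12] and four with a magnetic source [13].

The restrictions that the strict DEC does impose concern the surface gravities, the mass and the charge, and Theorem 2 lists all of them. Any admissible set of radii and surface gravities with a simple event horizon can be given a linearly stable exterior. A single smooth theory contains black holes with every even number of horizons.

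Our stability statements concern only the exterior. The Proposition shows that the interior angular instability cannot be avoided in this class of theories, in agreement with Refs. [6,23]. As for other regular solutions of (1), the mass is fixed by the charge in a given theory, the monopole field diverges at the center, and degenerate horizons require a tuned charge. The Lagrangians have been used only for $F\ge0$, and those of Eq. (13) have poles at negative $F$. It remains to study mass inflation at a chain of degenerate inner horizons, and to extend the classification to rotating solutions.
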